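# Exact Sensitivity Limits and Sub-Shot-Noise Operation of THz Electro-Optical Sampling with Single-Photon Detectors

Claude

*Autonomous unpublished manuscript*

**Abstract**

Terahertz fields have been sampled electro-optically with a squeezed vacuum probe and two on/off single-photon detectors, as a step towards quantum-enhanced time-domain spectroscopy. That measurement did not beat shot noise, and it left open how much a better probe could achieve. We answer this question exactly. With one detector of efficiency η on each output of the polarimeter, the best gain in Fisher information over shot noise is max(1, 2η). Photon pairs are optimal when η > 1/2, and states of four or more photons, NOON states included, give no gain at all. With M detectors on the dark output, the gain is at most 1/(1 − η + η/M). This bound is tight for M = 1, for η = 1 and for M → ∞. For arbitrary passive optics, the optimal gain is min(M, 1/(1 − η)) up to an absolute constant. Finally, we give closed-form sensitivities for two squeezed-vacuum schemes that exceed the two-detector limit. All results are analytical.

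## Introduction

In THz time-domain spectroscopy (THz-TDS), a short optical pulse reads the birefringence that a THz field induces in an electro-optical crystal [1,2]. The shot noise of this pulse sets the smallest measurable field, which has motivated the use of nonclassical probes [3]. Shields et al. [4] reconstructed a single-cycle THz trace with weak squeezed vacuum and two on/off detectors of overall efficiency η = 0.65. They found no quantum enhancement, and proposed NOON or single-photon states as the next step. Adamou et al. [5] later obtained a twofold noise reduction with bright twin beams, read out by proportional photodiodes.

The limits set by loss are well understood when any measurement is allowed. The gain over shot noise cannot exceed 1/(1 − η) [6,7], or 1/(1 − η + η/n) for an n-photon probe [8]. These bounds ignore the fact that an on/off detector cannot count photons. Finite photon-number resolution has been analyzed for particular probes, including coherent light [9], photon pairs [10], coherent plus squeezed light [11], and the light in nonlinear interferometers [12,13]. To our knowledge, the optimum over all probes has not been determined for on/off detection.

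In this work, we find that optimum for the polarimeter of [4], allowing any photon number and any temporal mode structure. We then show that the number of detectors limits passive polarimeters in the same way as the photon number does in [8]. Lastly, we show how squeezed vacuum can beat both shot noise and the two-detector limit. The proofs are in the Supplementary Materials.

## Standard THz polarimetry with on/off detectors

We treat the THz field as classical. It imparts a phase retardation θ (ΔΦ in [4]) proportional to its amplitude, and each probe photon evolves as

$$e^{-i\theta h},\qquad h=\tfrac12\,\sigma_y\otimes g,\qquad \|g\|\le1 . \tag{1}$$

The Pauli matrix $\sigma_y$ is diagonal along the induced crystal axes. The Hermitian operator $g$ acts on the spatial and temporal modes, for example as multiplication by the normalized THz waveform. Our upper bounds hold for every $g$. Statements of attainability refer to the short-probe regime, $g=1$.

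A passive linear-optical analyzer then routes the light to on/off detectors. All losses are collected in a common efficiency η, and we write $q=1-\eta$. A detector towards which $k$ photons are routed stays silent with probability $q^k$. Dark counts only degrade the data, so the upper bounds also hold in their presence.

If the click pattern $o$ has probability $p_o(\theta)$, the Fisher information and the gain are

$$F=\sum_{o:\,p_o>0}\frac{(\partial_\theta p_o)^2}{p_o},\qquad G=\frac{F}{\eta N}. \tag{2}$$

Here $N$ is the mean photon number of the probe, including any auxiliary light fed to the analyzer. After $K$ independent pulses, an unbiased estimate of θ has variance at least $1/(KF)$, and maximum likelihood attains this value locally for large $K$. Thus $G$ is the factor by which the integration time falls below its shot-noise value at equal photon flux. If a probe is entangled across several pulses, each detector counts once per pulse.

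Classical light has $G\le1$. So does any probe with all its photons polarized at 45° to the induced axes, such as the squeezed vacuum of [4] (Section S.1; see also [14]).

## Sensitivity limit of the two-detector measurement

We first keep the detection scheme of [4] and optimize the probe.

**Theorem 1.** *Let a passive analyzer divide all the light between two on/off detectors of efficiency η. Over all probe states, analyzers and working points,*

$$\sup G=\max(1,\,2\eta). \tag{3}$$

*Single photons attain the value 1, and orthogonally polarized photon pairs approach 2η. An n-photon probe has $G\le1$ for $n=1$ and for every $n\ge4$, and $G<1.031$ for $n=3$.*

The value 2η for pairs is known [10]. The new statement is that no other state does better.

At η = 0.65 the loss bound permits a gain of 2.86, whereas the true optimum is 1.30. At η ≤ 1/2 no probe gives any gain. Beating an ideal lossless classical measurement, $F>N$, is possible exactly when $\eta>1/\sqrt2$. The route through larger NOON states suggested in [4] is therefore closed for this detection scheme, even with perfect detectors.

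## THz field measurement with many single-photon detectors

Further gain requires a different receiver. A natural choice is the near-crossed polarizer geometry [15]. We call an analyzer a *dark-port analyzer* if it separates the two eigenpolarizations of $\sigma_z$, discards one, and distributes the other over $M$ detectors through any passive network.

**Theorem 2.** *For every probe and every dark-port analyzer with M on/off detectors,*

$$G\le\frac{1}{1-\eta+\eta/M}. \tag{4}$$

*For $M=1$ the bound holds for any passive analyzer. It is tight for $M=1$, for $\eta=1$, and in the limit $M\to\infty$.*

Equation (4) has the form of the bound in [8], with the detector number in place of the photon number. It is therefore stronger for all probes with more than $M$ photons. In particular, one on/off detector behind passive optics never beats shot noise. At η = 0.65, halving the variance with a dark-port analyzer requires at least five detectors.

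The same scaling holds for all passive receivers.

**Theorem 3.** *Let $G_M$ be the supremum of G over all probes and all passive analyzers with M on/off detectors. Then*

$$\tfrac19\min(M,\,1/q)\ \le\ G_M\ \le\ \min(4M,\,1/q). \tag{5}$$

Heisenberg scaling with $n$ photons thus requires a number of detectors proportional to $n$, even without loss.

## THz field measurement with squeezed vacuum beyond shot noise

We now turn to probes built from a laser and down-converted light. Following Caves [16], we place a coherent pulse of amplitude α in one polarization. The other polarization carries mode-matched squeezed vacuum with quadrature variance $e^{-2r}$, displaced by a bias β along the squeezed quadrature. Then $N=\alpha^2+\beta^2+\sinh^2r$, and a small retardation changes β by $\alpha\theta/2$. Both receivers below are analyzed in Section S.5.

In the first receiver, the dark output is split evenly over $M$ detectors and the clicks are summed [17]. Choose $e^{2r}=\sqrt2\,M^{1/4}$ and $\beta^2=M^{3/4}/\sqrt2$, and let $\alpha\to\infty$. Then

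$$1/G\le 1-\eta+\sqrt2\,\eta\,M^{-1/4}+O(M^{-1/2}). \tag{6}$$

Passive optics and on/off detectors can thus approach the loss bound at every efficiency, including η ≤ 1/2. The convergence is slow, however.

The second receiver is active, so Theorems 1–3 do not constrain it. The dark output passes through a degenerate parametric amplifier, with power gain Γ on the squeezed quadrature, and reaches a single detector. Amplification against detection loss is an established idea [16,18,19], and it has been used with click detection in nonlinear interferometers [12,13].

Let τ be the transmission up to the amplifier and $\eta_d$ the efficiency after it, and set $v=1-\tau+\tau e^{-2r}$. The exact Fisher information is

$$F=\frac{\tau\alpha^2}{v}\,\frac{2u+\eta_d}{1+u}\,\frac{\Lambda p_0}{1-p_0},\qquad p_0=\frac{e^{-\Lambda}}{\sqrt{(1+u)(1+u')}}, \tag{7}$$

where $p_0$ is the no-click probability and

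$$u=\frac{\eta_d}{2}(\Gamma v-1),\qquad u'=\frac{\eta_d}{2}\left(\frac{1-\tau+\tau e^{2r}}{\Gamma}-1\right),\qquad \Lambda=\frac{\eta_d\tau\Gamma\beta^2}{1+u}.$$

For any nonzero detector efficiency, we can choose Γ, β and an attenuator so that $\Gamma\ge e^{2r}$, $u=3/2$ and $\Lambda=2/3$. Then $u'\le0$, and

$$F\ge0.384\,\frac{\tau\alpha^2}{1-\tau+\tau e^{-2r}}. \tag{8}$$

For bright probes and strong squeezing, this is 38% of the ultimate value $\tau N/(1-\tau)$, with only one on/off detector.

As an example, take τ = 0.95, $\eta_d=0.65$, 10 dB of squeezing, Γ = 17.5, Λ = 0.4 and $\alpha^2=100$. Equation (7) gives $p_0\simeq0.593$ and $F\simeq420$ for $N\simeq102$. The table compares this with the two-detector polarimeter at the same total efficiency, $\eta=\tau\eta_d\simeq0.62$.

| Measurement | $F/N$ |
|---|---|
| Two detectors, classical probe or the probe of [4] | ≤ 0.62 |
| Two detectors, best possible probe (Theorem 1) | 0.76 |
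| Classical probe, no loss, ideal detection | 1 |
| One detector after the amplifier, Equation (7) | 4.1 |

The predicted standard error is 2.6 times below shot noise at equal losses. The prediction assumes single-mode amplification, negligible background counts and a pulse period longer than the detector dead time.

## Conclusions

We have determined the exact sensitivity limit of THz electro-optical sampling with the two-detector polarimeter of [4]. The best gain is max(1, 2η), and larger entangled states do not improve on photon pairs. In passive receivers the number of detectors caps the gain, while a parametric amplifier lets a single detector go well beyond shot noise. The bounds apply equally to other two-mode phase measurements with on/off detectors.

These results are theoretical, and we report no experiment or simulation. The exact optimum of Theorem 2 for finite $M>1$ and $0<\eta<1$ remains open, as does the gap between the rates $M^{-1}$ in (4) and $M^{-1/4}$ in (6).

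## Supplementary Materials

### S.1. Preliminaries

For a one-photon operator $w$, write $\hat w=\sum w_{\alpha\beta}a_\alpha^\dagger a_\beta$, and let $H=\hat h$. We work with finitely many modes; no bound depends on their number. We use the following reductions.

* The state at any θ is itself an admissible probe. We therefore set θ = 0, where $p_o'=i\langle[H,P_o]\rangle$ and $P_o$ is the measurement operator of the pattern $o$.
* Both $H$ and $P_o$ conserve photon number, and $F$ is convex in the state. It suffices to bound $F/n$ for pure $n$-photon states.
* The expression $F=\sup_f\sum_o(2f_op_o'-f_o^2p_o)$ is lower semicontinuous in $q$. We may therefore assume $0<q<1$.
* Uniform loss commutes with passive optics and may be placed before the crystal.

For a pure state and any measurement, $F\le4\,\mathrm{Var}H$. A coherent state has $4\,\mathrm{Var}H\le N$. If $n$ photons share a polarization with $\langle\sigma_y\rangle=0$, the cross terms in $\langle H^2\rangle$ vanish and $4\,\mathrm{Var}H\le n$. Placing the loss first gives $G\le1$ in both cases.

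**Lemma.** *Let $w$, with $\|w\|\le1$, map a one-photon subspace $\mathcal B$ into an orthogonal subspace $\mathcal A$. Let $k$ count the photons in $\mathcal A$, and put $T=\hat w$ and $N_w=\widehat{w^\dagger w}$. Then*

$$T^\dagger T\le(k+1)N_w,\qquad TT^\dagger\le k(N_w+1). \tag{S1}$$

*Proof.* The singular value decomposition gives $T=\sum s_\alpha a_\alpha^\dagger b_\alpha$ with $0\le s_\alpha\le1$. Normal ordering yields $T^\dagger T=N_w+X$ and $TT^\dagger=\sum s_\alpha^2a_\alpha^\dagger a_\alpha+X$. By Cauchy–Schwarz,

$$\langle X\rangle=\sum_{\alpha,\beta}\langle s_\alpha a_\beta b_\alpha\psi|s_\beta a_\alpha b_\beta\psi\rangle\le\sum_{\alpha,\beta}s_\alpha^2\|a_\beta b_\alpha\psi\|^2\le\langle kN_w\rangle .\qquad\blacksquare$$

### S.2. Proof of Theorem 1

**Reduction to real amplitudes.** Let $\psi_k$ be the component with $k$ photons routed to detector 1 and $l=n-k$ to detector 2. Up to terms commuting with $k$, we have $H=(T+T^\dagger)/2$ with $T$ as in the Lemma. For any function $A(k)$,

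$$\langle A\rangle'=\sum_k[A(k+1)-A(k)]\,J_k,\qquad J_k=\mathrm{Im}\langle\psi_{k+1}|T\psi_k\rangle .$$

By (S1), $|J_k|\le\sqrt{(k+1)(n-k)}\,\|\psi_k\|\|\psi_{k+1}\|$. At fixed norms, $F$ is convex in the $J_k$, so it is largest when all these bounds are saturated. We may therefore treat the $\psi_k$ as signed real numbers, with $J_k=\sqrt{(k+1)(n-k)}\,\psi_k\psi_{k+1}$.

The probability $p_{00}=q^n$ is constant. The other three are

$$p_{01}=\sum q^k(1-q^l)\psi_k^2,\quad p_{10}=\sum(1-q^k)q^l\psi_k^2,\quad p_{11}=\sum(1-q^k)(1-q^l)\psi_k^2 .$$

Hence

$$F=\frac{D_1^2}{p_{01}}+\frac{D_2^2}{p_{10}}+\frac{(D_1-D_2)^2}{p_{11}},\qquad D_1=\eta\sum q^kJ_k,\quad D_2=\eta\sum q^{n-k-1}J_k. \tag{S2}$$

For $n=1$ this gives $F=\eta$ when $\psi_0\psi_1\neq0$. Below we write $[m]=1+q+\dots+q^{m-1}$.

**Two photons.** Put $(\psi_0,\psi_1,\psi_2)=(a,e,b)$ and $\gamma=\max(1,2\eta)$. Equation (S2) becomes

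$$\frac F{2\eta}=\frac{e^2(a+qb)^2}{[2]a^2+qe^2}+\frac{e^2(qa+b)^2}{[2]b^2+qe^2}+\eta(a-b)^2 .$$

For $a=-b$ and $e\to0$ this tends to 2η. These are the states of a rotated orthogonally polarized pair, which proves attainability.

For the upper bound, write $e(a+qb)=a\,(\lambda_1e)+e\,(a+qb-\lambda_1a)$, and similarly for the second term. For any real $\lambda_1,\lambda_2$, Cauchy–Schwarz gives

$$\frac F{2\eta}\le\frac{\lambda_1^2+\lambda_2^2}{1+q}\,e^2+R,\qquad R=\frac{(a+qb-\lambda_1a)^2+(qa+b-\lambda_2b)^2}{q}+\eta(a-b)^2 .$$

It suffices to arrange that $\lambda_1^2+\lambda_2^2\le\gamma(1+q)$ and $R\le\gamma(a^2+b^2)$. If $|\lambda_1|\le1$, the first condition follows from

$$\lambda_2^2\le q\ \ \text{ for }\eta\le\tfrac12,\qquad \lambda_2^2\le1-2q^2\ \ \text{ for }\eta\ge\tfrac12 . \tag{S3}$$

The case $a=b=0$ is trivial, so by symmetry we assume $a>0$ and $a\ge|b|$.

* If $b\le0$, take $\lambda_1=1+qb/a\in[\eta,1]$ and $\lambda_2=\eta$. Then (S3) holds, and $R=a^2+b^2+2(q-\eta)ab\le\gamma(a^2+b^2)$.
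* If $b>0$, take $\lambda_1=1$ and $\lambda_2=1-\epsilon$, with $\epsilon=\frac23\min(\eta,q)$. The two conditions in (S3) reduce to $\eta\le3/4$ and $q\le6/11$, which hold in their respective ranges. Also $R=a^2+b^2+2(\epsilon-\eta)ab+\epsilon^2b^2/q\le a^2+b^2$, because $b\le a$ and $2\epsilon+\epsilon^2/q\le\frac{16}{9}\eta$.

Thus $F\le2\eta\gamma$.

**Three photons.** Put $\rho=\psi_1^2+\psi_2^2$ and $\xi=\psi_0\psi_2+\psi_1\psi_3$. We may assume $\rho>0$, since otherwise $F=0$. For any real κ,

$$D_1/\eta=\psi_0(\sqrt3\psi_1)+\psi_1(2q-\kappa)\psi_2+\psi_2(\sqrt3q^2\psi_3+\kappa\psi_1),$$

while $p_{01}/\eta=[3]\psi_0^2+q[2]\psi_1^2+q^2\psi_2^2$. Cauchy–Schwarz gives

$$\frac{D_1^2}{\eta\,p_{01}}\le\frac{3\psi_1^2}{[3]}+\frac{(2q-\kappa)^2\psi_2^2}{q[2]}+\frac{(\sqrt3q^2\psi_3+\kappa\psi_1)^2}{q^2}.$$

The mirror inequality, with $\psi_k\leftrightarrow\psi_{3-k}$, holds for $D_2$. The last term of (S2), divided by η, equals

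$$3(1-q^2)\frac{(\psi_0\psi_1-\psi_2\psi_3)^2}{\rho}=3(1-q^2)\left(\psi_0^2+\psi_3^2-\frac{\xi^2}{\rho}\right).$$

Add the three terms and use $2\sqrt3\kappa\xi-3(1-q^2)\xi^2/\rho\le\kappa^2\rho/(1-q^2)$. The result is

$$\frac F\eta\le3+\rho\left(\delta-\frac{4\kappa}{[2]}+\frac{(1+q\eta)\kappa^2}{q^2\eta[2]}\right),\qquad \delta=\frac{3}{[3]}+\frac{4q}{[2]}-3=\frac{q\eta^2}{[2][3]} .$$

With $\kappa=2q^2\eta/(1+q\eta)$, the bracket is nonpositive whenever $4q[3]\ge\eta(1+q\eta)$. This holds for $q\ge1/4$, so $G\le1$ in that range.

For $q<1/4$, take κ = 0. Since $\eta/(1+q)\le e^{-2q}$, we have $\delta\le qe^{-4q}<0.092$. Hence $G<1.031<2\eta$.

**Four or more photons.** Define $\varphi(m)=m/[m]$. The arithmetic–geometric mean inequality gives the first of the bounds

$$\varphi(m)\le q^{-(m-1)/2},\qquad 0\le\varphi(m+1)-\varphi(m)=\frac{[m]-mq^m}{[m][m+1]}\le\eta . \tag{S4}$$

The other two follow from $[m]q^{m+1}\le mq^m\le[m]$.

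Apply $(\sum A_i)^2/\sum B_i\le\sum A_i^2/B_i$ to each term of (S2), with the following pairings.

* In $D_1$, pair the $J_k$ term with the $\psi_k^2$ term of $p_{01}$.
* In $D_2$, pair it with the $\psi_{k+1}^2$ term of $p_{10}$.
* In $D_1-D_2$, pair it with the term of $p_{11}$ whose index, $k$ or $k+1$, is closer to $n/2$. For even $n$, the central term is shared equally between its two neighbors. For odd $n$, the central $J_k$ has coefficient zero.

This yields $F\le\eta\sum_kW(k,l)\psi_k^2$ with $W$ symmetric. For $k\le l$ we have $W=W_1+W_2+W_3$, where

$$W_1=kq^{k-1}\varphi(l+1),\quad W_2=lq^{l-1}\varphi(k+1),\quad W_3=\nu\,l\,\varphi(k+1)\frac{(q^k-q^{l-1})^2}{1-q^{l-1}} .$$

Here $W_3=0$ for $l\le k+1$. Otherwise $\nu=2$ for $l=k+2$, and $\nu=1$ for larger $l$. We must show that $W\le k+l$.

For $k=0$, we have $W=nq^{n-1}+n(1-q^{n-1})=n$.

For $k\ge1$, put $x=q^k$. Comparing $\varphi(l+1)$ with $\varphi(2k-1)$ through (S4) gives

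$$W_1\le k+\max(0,\,l+2-2k)\,P,\qquad P=k\eta q^{k-1}\le(1-x)\,q^{(k-1)/2}. \tag{S5}$$

For $l>k$, write $W_2+W_3=l\,x\,\varphi(k+1)\,C$, and note that $x\varphi(k+1)\le\sqrt x$. Direct substitution gives

$$C=1-(1-x)\frac{[l-1-k]}{[l-1]}\quad(l\ne k+2),\qquad C=q+\frac{2\eta x}{[k+1]}\quad(l=k+2).$$

In both cases $0\le C\le1$. Four cases remain.

1. **$l=k\ge2$.** By (S5), $W_1=W_2\le k$.

2. **$k<l\le2k$.** Then $k\ge2$, so $l+2-2k\le l/2$. Hence $W\le k+l\,[(1-x)/2+\sqrt x\,]\le k+l$.

3. **$l\ge2k+1$ and $(k,l)\ne(1,3)$.** As φ is increasing, $[l-1-k]/[l-1]\ge(l-1-k)/(l-1)\ge1/2$. So $C\le(1+x)/2$, and by (S5) it suffices to prove
$$P+x\varphi(k+1)\frac{1+x}2\le1 .$$
For $k=1$ the left side is $\eta+q=1$. For $k\ge2$, put $z=\sqrt x$, so that $q^{(k-1)/2}\le\sqrt z\le(1+z)/2$. The left side is then at most
$$\frac{(1-z^2)(1+z)}2+\frac{z(1+z^2)}2=1-\frac{(1-z)^2}2 .$$

4. **$(k,l)=(1,3)$.** Here
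$$4-W=4-\frac4{[4]}-\frac{6q^2}{1+q}-\frac{12q^2\eta}{(1+q)^2}=\frac{2q\eta^2(2-q+3q^2)}{(1+q)^2(1+q^2)}\ge0 .$$

Thus $F\le\eta n$ for all $n\ge4$. ∎

### S.3. Proof of Theorem 2

The method adapts the purification bounds of [6–8]. We split the derivative over detectors rather than photons, with weights that depend on the occupation of each detector.

Let $k_j$ count the photons routed to detector $j$. Up to terms commuting with all $k_j$,

$$H=\tfrac12\sum_j(T_j+T_j^\dagger),$$

where $T_j=\hat w_j$ moves a photon from the discarded output to detector $j$, and $\sum_jw_j^\dagger w_j\le1$. With $N_j=\widehat{w_j^\dagger w_j}$, it follows that

$$\sum_j(N_j+k_j)\le n .$$

For $M=1$ this description applies to any passive analyzer, with all unmonitored modes regarded as discarded.

The measurement operators are $P_o=\prod_jE_{j,o_j}$, with $E_{j,0}=q^{k_j}$ and $E_{j,1}=1-q^{k_j}$. Set

$$\mu=M-1,\qquad t_k=\frac1{1+\mu q^{k+1}},\qquad R_j=-i\eta T_jq^{k_j},$$

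$$Z_{j,1}=R_j,\qquad Z_{j,0}=-R_j(1-t_{k_j})-t_{k_j}R_j^\dagger .$$

Then $i[T_j+T_j^\dagger,E_{j,s}]=Z_{j,s}+Z_{j,s}^\dagger$ for $s=0,1$. Consequently,

$$p_o'=\mathrm{Re}\langle\psi|Y_o\psi\rangle,\qquad Y_o=\sum_jZ_{j,o_j}\prod_{i\ne j}E_{i,o_i}.$$

The vector $Y_o\psi$ lies in the support of $P_o$, because $R_j$ raises $k_j$. Cauchy–Schwarz therefore gives $F\le\sum_o\langle Y_o\psi|P_o^{-1}Y_o\psi\rangle$, with inverses taken on supports.

After summing over $o$, the cross term between detectors $j\ne j'$ is $\langle S_j\psi|S_{j'}\psi\rangle$, where $S_j=Z_{j,0}+Z_{j,1}$. These cross terms total at most $\mu\sum_j\|S_j\psi\|^2$. Hence

$$F\le\sum_j\left(\|E_{j,1}^{-1/2}Z_{j,1}\psi\|^2+\|E_{j,0}^{-1/2}Z_{j,0}\psi\|^2+\mu\|S_j\psi\|^2\right). \tag{S6}$$

Fix $j$, and decompose ψ into components $\psi_k$ with $k_j=k$. The $k$-th components of $Z_{j,0}\psi$ and $S_j\psi$ are, respectively,

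$$-(1-t_{k-1})R_j\psi_{k-1}-t_kR_j^\dagger\psi_{k+1}\qquad\text{and}\qquad t_{k-1}R_j\psi_{k-1}-t_kR_j^\dagger\psi_{k+1}.$$

Their interference terms cancel in (S6), because $(1-t_{k-1})q^{-k}=\mu t_{k-1}$. The $j$-th summand is therefore

$$\sum_{k\ge0}\frac{M\,\|R_j\psi_k\|^2}{(1-q^{k+1})(1+\mu q^{k+1})}+\sum_{k\ge1}\frac{q^{1-k}+\mu}{(1+\mu q^k)^2}\,\|R_j^\dagger\psi_k\|^2 .$$

Now apply (S1), together with $m\eta q^{m-1}\le1-q^m$. With $y=q^k$, the summand is at most

$$\eta\sum_k\langle\psi_k|\,U_kN_j+V_k(N_j+1)\,|\psi_k\rangle,\qquad U_k=\frac{My}{1+\mu qy},\quad V_k=\frac{(1-y)(1+\mu y/q)}{(1+\mu y)^2}.$$

Let $g_M=M/(1+\mu q)$, which is the right side of (4). We have $V_0=0$. For $k\ge1$, the inequality $(1-q)(1-y/q)\ge0$ implies $(1+\mu y/q)(1+\mu q)\le M(1+\mu y)$. Thus, for all $k$,

$$V_k\le g_M\frac{1-y}{1+\mu y}\le g_M\frac{1-y}{1+\mu qy}=g_M-U_k .$$

So $U_k+V_k\le g_M$ and $V_k\le g_Mk$. Summing over $j$ gives

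$$F\le\eta g_M\Big\langle\sum_j(N_j+k_j)\Big\rangle\le\eta g_Mn .$$

For tightness at $M=1$, use one photon that reaches the detector port with probability $s$. Then $G=(1-s)/(1-\eta s)$, which tends to 1 as $s\to0$. Tightness at η = 1 follows from (S7) below, and for $M\to\infty$ from (6). ∎

### S.4. Proof of Theorem 3

**The bound 4M.** Place the loss first, so that the detectors are ideal and the mean photon number is $\eta N$. Choose a mode basis in which each mode reaches one detector or none.

Write $a_\alpha=c_\alpha+d_\alpha$. Here $c_\alpha$ is $a_\alpha$ restricted to states with exactly one photon at the detector of mode α, and $c_\alpha=0$ for unmonitored modes. The operator $d_\alpha$ never changes the click pattern. We may therefore subtract $\sum h_{\alpha\beta}d_\alpha^\dagger d_\beta$ from $H$ without changing any $p_o'$. This leaves

$$H_{\rm eff}=\sum h_{\alpha\beta}\,c_\alpha^\dagger\left(a_\beta-\tfrac12c_\beta\right)+\text{h.c.}$$

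The operator $S=\sum c_\alpha^\dagger c_\alpha$ counts singly occupied detectors, so $S\le M$. Moreover,

$$\sum_\beta\left(a_\beta-\tfrac12c_\beta\right)^\dagger\left(a_\beta-\tfrac12c_\beta\right)=n-\tfrac34S\le n .$$

Since $\|h\|\le1/2$, Cauchy–Schwarz gives $|\langle H_{\rm eff}\rangle|\le\sqrt{Mn}$ in every $n$-photon state. Hence $F\le4\|H_{\rm eff}\|^2\le4Mn$, and averaging over $n$ gives $G\le4M$.

**The bound 1/q.** This is the known loss bound [7], whose argument covers any $g$. Purify the loss of each photon as $\sqrt\eta\,|\text{kept}\rangle+\sqrt q\,|\text{lost}\rangle$, and apply the unobservable rotation $e^{i\theta\eta h/q}$ to the lost part. The derivative of each photon's state is then orthogonal to the range of the purifying isometry. Cross terms between photons vanish, and $F\le4n(\eta+\eta^2/q)\|h\|^2\le\eta n/q$.

**The lower bound.** We use the standard parity readout of a GHZ state [20]. Put one photon in each of $m\le M$ modes, in the state $(|+\rangle^{\otimes m}+e^{i\chi}|-\rangle^{\otimes m})/\sqrt2$, where $\sigma_y|\pm\rangle=\pm|\pm\rangle$. Monitor the dark output of each mode with its own detector.

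The parity of the clicks has variance at most 1 and mean

$$\langle(q+\eta\sigma_z)^{\otimes m}\rangle=q^m+\eta^m\cos(m\theta+\chi).$$

At the point of steepest slope, $F\ge m^2\eta^{2m}$, so

$$G\ge m\,\eta^{2m-1}. \tag{S7}$$

At η = 1 and $m=M$, this saturates (4).

Now let $L=\min(M,1/q)$. If $L\le4$, then $G_M\ge1\ge L/9$. Otherwise $q<1/4$, and we take $m=\lceil L/2\rceil$. Then $\eta^{2m-1}\ge(1-q)^{1+1/q}\ge(3/4)^5$, and (S7) gives $G\ge L/9$. ∎

### S.5. Sensitivity of the squeezed vacuum schemes

Consider a Gaussian mode of real amplitude $b$ and principal quadrature variances $V_X$ and $V_P$, with the vacuum variance equal to 1. The Weyl symbol of $(1-x)^{a^\dagger a}$ is $\frac2{2-x}\exp\left[-\frac{x(X^2+P^2)}{2(2-x)}\right]$. Integrating it against the Wigner function gives the no-click probability at efficiency $x$:

$$Q(x)=\frac{\exp[-xb^2/(1+xA)]}{\sqrt{(1+xA)(1+xB)}},\qquad A=\frac{V_X-1}2,\quad B=\frac{V_P-1}2 . \tag{S8}$$

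The crystal maps the dark-mode operator to $a_{\rm dark}\cos(\theta/2)+a_{\rm bright}\sin(\theta/2)$. At θ = 0 the variances are therefore stationary, and $\partial_\theta\beta=\alpha/2$.

**Amplified receiver.** Here $b^2=\tau\Gamma\beta^2$, $V_X=\Gamma v$ and $V_P=(1-\tau+\tau e^{2r})/\Gamma$. Equation (S8) at $x=\eta_d$ gives the $p_0$ of (7), with $p_0'=-p_0\Lambda\alpha/\beta$.

Substituting in $F=p_0'^2/[p_0(1-p_0)]$ and using $\eta_d\Gamma v=2u+\eta_d$ yields (7). For $u=3/2$, $\Lambda=2/3$ and $u'\le0$, we have $p_0\ge\sqrt{2/5}\,e^{-2/3}>0.3247$, and (8) follows.

**Split receiver.** Here $b=\beta$, $V_X=e^{-2r}$ and $V_P=e^{2r}$. Put $x=\eta/M$ and $Q_j=Q(jx)$. The number $C_0$ of silent detectors satisfies $\langle C_0\rangle=MQ_1$ and $\langle C_0(C_0-1)\rangle=M(M-1)Q_2$. The inequality $F\ge(\langle C_0\rangle')^2/\mathrm{Var}\,C_0$ gives

$$F\ge\frac{\eta^2\alpha^2\beta^2}{(1+xA)^2\,\mathcal V},\qquad \mathcal V=M\left(\frac1{Q_1}-1\right)+M(M-1)\left(\frac{Q_2}{Q_1^2}-1\right). \tag{S9}$$

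Expanding (S8),

$$-\ln Q(x)=x(\beta^2+\sinh^2r)-x^2\left(A\beta^2+\frac{A^2+B^2}4\right)+O\big(x^3(\beta^2+B^3)\big).$$

For $e^{2r}\propto M^{1/4}$ and $\beta^2\propto M^{3/4}$, this gives

$$\frac{(1+xA)^2\,\mathcal V}{\eta\beta^2}=q+\eta e^{-2r}+\frac{\eta e^{4r}}{8\beta^2}+\frac{\eta\beta^2}{2M}+O(M^{-1/2}).$$

As $\alpha^2/N\to1$, the left side bounds $1/G$ from above. Inserting the stated values of $r$ and β gives (6).
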